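\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\noindent
{\Large\bf Topological Restriction on the Denominator of the Fractionally Quantized Hall Conductivity}\\[1cm]

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} The Hall conductivity of a $\delta$-fold ground state on the torus is $\frac{e^2}{h}\frac{w}{\delta}$, where $w$ is a Chern number. A restriction which Fermi statistics puts on these two integers is derived from the many-electron Hamiltonian. We treat arbitrary translation invariant short-range interactions in finitely many Landau levels. The spectral assumption is a gap, at suitable even electron numbers, on tori of polynomially bounded aspect ratio. If $w/\delta$ has an even denominator $q$, then $\delta\geq 3q$ and $\delta\neq 5q$. In particular the denominator is odd whenever $w$ and $\delta$ are coprime. This follows from an inequality between the multiplicities of the many-particle momenta, which is obtained by rotating the ground states with the antiperiodic spin structure. No trial wave function, thin-torus pattern or topological field theory is assumed.

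\section{Introduction}

A two-dimensional electron gas in a strong magnetic field shows plateaus of the Hall conductivity at rational multiples $p/q$ of $e^2/h$. Most of the observed denominators are odd, and the wave functions of Laughlin \cite{Lau} and Jain \cite{Jain} produce only such fractions. Even denominators do occur, as first seen at the filling $5/2$ \cite{Wil}. But the states proposed for them are paired \cite{MR}, and they have more ground states on a torus than the denominator alone would demand.

In the topological description the conductivity is the quotient of a Chern number $w$ and the ground state degeneracy $\delta$ \cite{NTW,AS}. Asselmeyer and Keiper \cite{AK} developed this formula in the language of fiber bundles and proposed that spin structures are the reason for odd denominators. They assumed that all spin structures contribute equally and that the interaction is dominated by pairs, and their conclusion leaves no room for even $q$. Later rigorous work \cite{HM,BBDF} derives the quantization from a spectral gap and shows that $q$ divides $\delta$. It gives no information on the parity of $q$.

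The known arguments concerning this parity start from some description of the ground state, such as the statistics of its quasi-particles \cite{TW,Su} or an Abelian Chern--Simons theory \cite{FST}. Two results are closest to ours. In 2010 Seidel \cite{Sei} used modular invariance to show that $\delta=q$ forces $q$ to be odd, provided the ground states carry the quantum numbers of periodic occupation patterns. As he points out, some candidate states have no such description. In 2025 Cheng, Musser, Raz, Seiberg and Senthil \cite{CMRSS} showed that a topological field theory of electrons with even $q$ has at least $3q$ anyon types. There it is assumed that the low-energy physics is given by such a theory.

In the present paper we prove $\delta\geq 3q$ for even $q$ from the Hamiltonian and its gap. We also exclude $\delta=5q$, and we determine all ground state momenta when $\delta<8q$. The use of modular invariance is taken from Seidel. His patterns are replaced by a trace formula which holds for gapped fermion rings of growing width. To our knowledge no derivation of these restrictions from a spectral gap has been given before.

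The sections are arranged as follows. Section 2 introduces the Hamiltonian and states the gap assumption. In section 3 we classify the ground state momenta under modular transformations and map a long torus onto a ring. Section 4 contains the proof of the trace formula. In section 5 both parts are combined into the restriction on the Hall conductivity, and section 6 gives a summary together with the limitations of the result.

\section{Landau levels and magnetic translations}

We set the magnetic length equal to one and consider $N$ electrons on a flat torus of area ${\cal A}=2\pi N_\phi$. The filling factor is $\nu=N/N_\phi=p/q$ with fixed coprime $p$ and $q$, so that
\be
N=pn\,,\qquad N_\phi=qn\,.
\ee
Throughout the paper $n$ is even. For even $q$ this just says that $N$ is even. By $r$ we denote the largest power of two which divides $n$.

Each electron has an orbital index $m\in\Z_{N_\phi}$ and one of $f$ internal states. The latter comprise the spin, the layer and the Landau levels which are retained. For $a=(a_x,a_y)\in\Z^2$ the magnetic translations act on the orbital index by
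\be
t(a)|m\rangle=\exp\Big[\frac{2\pi i}{N_\phi}\,a_x\Big(m+\frac{a_y}{2}\Big)\Big]\,|m+a_y\rangle\,. \label{t}
\ee
With $a\wedge a'=a_xa'_y-a_ya'_x$, and because $N_\phi$ is even, they satisfy
\be
t(a)t(a')=e^{i\pi\,a\wedge a'/N_\phi}\,t(a+a')\,,\qquad t(N_\phi a)=1\,. \label{alg}
\ee
The shape of the torus is given by a real $2\times2$ matrix $G$ with $\det G=2\pi/N_\phi$ whose columns span the reciprocal lattice. Then $t(a)$ is the plane wave of the guiding center with wave vector $Ga$. A translation invariant Hamiltonian with at most $J$-body forces, $J\geq2$, has the form
\be
H_G=\sum_{j=1}^J{\cal A}^{1-j}\sum_{i_1<\dots<i_j}\ \sum_{a_1+\dots+a_j=0}
U_j(Ga_1,\dots,Ga_j)_{i_1\dots i_j}\;t_{i_1}(a_1)\cdots t_{i_j}(a_j)\,. \label{H}
\ee
Here $i_1,\dots,i_j$ label electrons and $U_j$ is a matrix acting on their internal states. It is symmetric under relabelling of the electrons and obeys $U_j(-k)=U_j(k)^\dagger$. The constant matrix $U_1$ contains the cyclotron and Zeeman energies.

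We assume that the $U_j$ are Schwartz functions on the hyperplanes $k_1+\dots+k_j=0$ and do not depend on the size of the system. Since Landau level form factors are polynomials times a Gaussian, this covers all finite sums of two- and three-body pseudopotentials. It also covers the Coulomb interaction screened by two gates, whose Fourier transform is proportional to $\tanh(|k|z_0)/|k|$. Neither rotational invariance nor a weak coupling is required.

Let $E_1\leq E_2\leq\dots$ be the eigenvalues of $H_G$ in the antisymmetric $N$-electron space. Our gap assumption is the following.

\medskip\noindent
{\bf (G)} {\it There are an integer $\delta\geq1$, constants $0<\Gamma_0<\Gamma_1$ and a sequence of even $n\to\infty$ with $r=n^{o(1)}$ such that
\be
E_\delta-E_1\leq\Gamma_0\,,\qquad E_{\delta+1}-E_\delta\geq\Gamma_1 \label{gap}
\ee
on every torus of area $2\pi N_\phi$ whose shortest period is at least $W=N_\phi^{1/(3J+6)}$.}
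\medskip

The condition on $r$ is mild. If (\ref{gap}) holds for all large multiples of some $n_0$, one takes $n$ to be $2n_0$ times an odd number. The lowest $\delta$ levels need not become degenerate, and nothing is assumed about other electron numbers. Both periods of the tori in (G) tend to infinity, so no thin-torus limit is involved. We call the span $V$ of the lowest $\delta$ eigenvectors the ground state space and denote its projector by $P$.

Twisting the boundary conditions multiplies $t(a)$ by a character of $a$, which cancels in (\ref{H}). Therefore the spaces $V$ form a vector bundle over the torus of twists. This bundle is parallel for the connection defined by the magnetic translations, whose curvature is a scalar. A filled Landau level has Chern number one, so the curvature integrates to $1/N_\phi$ for each electron. One obtains the known formula \cite{NTW,TH}
\be
\sigma_{xy}=\frac{e^2}{h}\,\frac{w}{\delta}\,,\qquad w=\delta\,\frac pq\,. \label{sigma}
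\ee
We need (\ref{sigma}) only in order to express our result by the conductivity.

\section{Many-particle momenta on the torus}

Following Haldane \cite{Hal} we translate all electrons at once by $T(a)=\prod_it_i(a)$. These operators commute with every $H_G$ and obey
\be
T(a)T(a')=e^{i\pi(p/q)\,a\wedge a'}\,T(a+a')\,. \label{Talg}
\ee
The sign $\epsilon(a)=(-1)^{a_x+a_y+a_xa_y}$ satisfies $\epsilon(a)\epsilon(a')=(-1)^{a\wedge a'}\epsilon(a+a')$. It equals $-1$ on all three nonzero classes modulo 2 and is thus invariant under $SL(2,\Z)$. It follows that
\be
S(a)=\epsilon(a)^{pq}\,T(qa) \label{S}
\ee
is a representation of $\Z_n^2$ which commutes with all $T(a')$. Its eigenvalues $e^{2\pi iK\cdot a/n}$ define the momentum $K\in\Z_n^2$.

By (\ref{Talg}) the operators $T(1,0)$ and $T(0,1)$ commute up to a primitive $q$-th root of unity. Hence the part of $V$ with momentum $K$ has dimension $q\mu(K)$ with an integer $\mu(K)$. We put
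\be
d=\sum_K\mu(K)=\frac{\delta}{q}=\gcd(w,\delta)\,.
\ee
The operators $S(a)$ do not depend on $G$, and $H_G$ is continuous in $G$. Therefore $\mu$ is constant along any path of tori admitted in (G).

Now let $\gamma\in SL(2,\Z)$. The operators $t(\gamma a)$ again satisfy (\ref{alg}), and these relations have only one representation of dimension $N_\phi$ up to equivalence. So a one-particle unitary maps $t(a)$ to $t(\gamma a)$ for all $a$. It maps $H_{G\gamma}$ to $H_G$ and $S(a)$ to $S(\gamma a)$.

We apply this to the square torus, for which $G$ is a multiple of the unit matrix. The group $SL(2,\Z)$ is generated by the quarter turn and the unit shear. For both generators $G\gamma$ is reached from $G$ by a continuous rotation or shear, during which no period becomes shorter than $\sqrt{\cal A}$. Consequently $\mu$ is invariant under $SL(2,\Z)$. This group acts transitively on the elements of $\Z_n^2$ of a given order, so $\mu(K)$ depends only on the order of $K$.

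We draw two conclusions. First, there are at least $m$ elements of order $m$ for each divisor $m$ of $n$. Thus every occupied momentum has order at most $d$, and the orbital shift $\tau=T(0,1)$ has the property
\be
\tau^{m_*}\ \mbox{ is a scalar on }V\,,\qquad m_*=q\cdot d!\ . \label{period}
\ee

Second, we reduce $K$ modulo $r$. Let $d_j$ be the sum of $\mu(K)$ over all $K$ congruent to a given element of order $2^j$ in $\Z_r^2$. By the invariance of $\mu$ it does not matter which element is chosen. For $j\geq1$ there are $3\cdot4^{j-1}$ such elements, hence
\be
d=d_0+3d_1+12d_2+48d_3+\cdots\ . \label{count}
\ee
The sum of $e^{2\pi iK_y/r}$ over all elements of $\Z_r^2$ whose order divides $2^j$ vanishes for $j\geq1$. The sum over the elements of order exactly $2^j$ is therefore $1$ for $j=0$, $-1$ for $j=1$ and zero otherwise. This gives
\be
\tr\big[P\,S(0,n/r)\big]=q\,(d_0-d_1)\,. \label{char}
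\ee

In order to find the sign of (\ref{char}) we stretch the square into the rectangle with sides $L={\cal A}/W$ and $W$, that is $G={\rm diag}(2\pi/L,2\pi/W)$. The orbitals then form a ring of $M=N_\phi=W^{3J+6}$ sites with $f$ fermion modes per site.

We insert (\ref{t}) into (\ref{H}) and apply Poisson summation to the $x$-components of the wave vectors. This yields $H=\sum_{m\in\Z_M}\tau^mh\,\tau^{-m}$, where the $j$-body part of $h$ is
\be
\frac{W^{1-j}}{j!}\sum_{m_l,v_l}\tilde U_j\Big(\frac{2\pi}{W}\big(m_l+\tfrac{v_l-v_j}{2}\big),\frac{2\pi v_l}{W}\Big)_{l<j}\;
\hat c^\dagger_{m_1+v_1}\cdots\hat c^\dagger_{m_j+v_j}\hat c_{m_j}\cdots\hat c_{m_1}\,.
\ee
The sum runs over all integers $m_l,v_l$ with $l<j$, while $m_j=0$ and $\sum_lv_l=0$. Site indices are read modulo $M$ and internal indices are suppressed. The function $\tilde U_j$ is the Fourier transform of $U_j$ in the $x$-components and is again a Schwartz function. Its arguments are an invertible linear function of the $2j-2$ numbers $m_l/W$ and $v_l/W$.

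The absolute values of the coefficients therefore sum to $O(W^{j-1})$. The terms in which some $|m_l|$ or $|v_l|$ exceeds $W^{1.1}$ contribute less than any inverse power of $W$. We drop these terms and keep the Hermitian part of the remainder. This changes $H$ by $o(1)$ in norm and preserves the symmetry $\tau$. Along the segment between the two Hamiltonians the gap stays open, so the eigenvalues of $\tau$ on $V$ are not changed. After a slight adjustment of $\Gamma_0$ and $\Gamma_1$, both (\ref{gap}) and (\ref{period}) remain valid.

The new $h$ conserves the particle number. It is supported on $b=O(W^{1.1})$ consecutive sites and has norm at most $g=O(W^{J-1})$, where we take $b,g\geq1$. Thus for large $M$
\be
g^3b^8\leq M^{1-\eta}\,,\qquad\eta=\frac{1}{30J+60}\,. \label{size}
\ee

\section{Consideration of the antiperiodic spin structure}

In this section we use only the ring just obtained, with the properties (\ref{gap}), (\ref{period}) and (\ref{size}), and the fact that $r=M^{o(1)}$ is an even divisor of $M$.

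The rotation of the ring by $M/r$ sites can be lifted to the fermions in such a way that its $r$-th power is $+1$ or $-1$ on a single particle. These are the two spin structures of the circle. We choose the antiperiodic one,
\be
R=e^{i\pi\hat N/r}\,\tau^{M/r}\,, \label{R}
\ee
where $\hat N$ is the number operator. We shall show that $\tr(PR)$ counts states, so that it cannot be negative.

A corresponding statement on the momentum of states prepared by a circuit of small depth is due to Gioia and Wang \cite{GW}. For an infinite spin chain a pure gapped ground state is known to be short-range entangled \cite{DFC}. Our ring is finite, its width grows and its ground state is degenerate, so we argue directly from the gap. There are four steps.

Let us introduce the scale
\be
s=b^2\sqrt{Mg}\;M^{\eta/4}\,,\qquad\mbox{so that}\qquad s\geq\sqrt M\,,\qquad\frac{M}{gb^2}\geq sM^{\eta/4} \label{scale}
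\ee
by (\ref{size}). We call a quantity {\it moderate} if it is at most $e^{o(s)}$. We write $A\approx B$ if $\|A-B\|\leq e^{-cs}$ for some $c>0$ and all large $M$, uniformly in the operators under consideration. Powers of $M$ are moderate, and the relation $\approx$ survives multiplication by moderate factors. The constants $c$ and $C$ do not depend on $M$.

\medskip\noindent
{\it (i) Clustering.} Let $A$ and $B$ conserve the particle number, with $\|A\|\leq fM$ and $\|B\|\leq1$. Suppose that the supports of $[H,A]$ and $B$ have distance at least $M/5r$. We claim that
\be
PA(1-P)BP\approx0\,,\qquad PB(1-P)AP\approx0\,. \label{cluster}
\ee
The argument is the filter method of \cite{HK,BBDF}. Put $\beta=1-\eta/8$. Choose a function $\Theta$ of Gevrey class $1/\beta$ which equals one for $\omega\leq-\Gamma_1$ and zero for $\omega\geq-\Gamma_0$. Define $\Phi$ by $\int\Phi(t)e^{i\omega t}dt=\Theta(\omega)/\omega$.

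The right hand side is square integrable, and its $k$-th derivative has $L^1$-norm at most $C^k(k!)^{1/\beta}$ for $k\geq1$. Hence $\Phi$ is integrable and $|\Phi(t)|\leq Ce^{-c|t|^\beta}$ for $|t|\geq1$. The operator
\be
\tilde A=\int\Phi(t)\,e^{itH}[H,A]e^{-itH}\,dt
\ee
has the matrix elements $\Theta(E_i-E_j)A_{ij}$ in the energy basis. By (\ref{gap}) we have $\tilde AP=0$ and $P\tilde A=PA(1-P)$. Thus $PA(1-P)BP=P[\tilde A,B]P$.

For even operators $O$ and $B$ at distance $\ell$ the Lieb--Robinson bound \cite{HK,NSY} reads
\be
\big\|[e^{itH}Oe^{-itH},B]\big\|\leq2M\|O\|\,\|B\|\,e^{11gb|t|-\ell/b}\,.
\ee
Indeed, there are at most $M(2b)^{k-1}$ chains of $k$ overlapping terms of $H$, and none of them joins the two supports unless $k\geq\ell/b$. We use this bound with $\ell=M/5r$ for $|t|\leq t_0=\ell/(22gb^2)$, and the decay of $\Phi$ for $|t|>t_0$. Up to a moderate factor the result is $e^{-ct_0^\beta}$. By (\ref{scale}) we have $t_0^\beta\geq t_0M^{-\eta/8}\geq csM^{\eta/8}/r\gg s$. This proves the first relation in (\ref{cluster}), and the second follows by taking adjoints.

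\medskip\noindent
{\it (ii) Schmidt rank.} Let $X$ be an arc whose length lies between $M/3r$ and $M/3$. We construct a number-conserving projector $\Pi_X$ on the Fock space of $X$ such that
\be
(1-\Pi_X)P\approx0\,,\qquad({\rm rank}\,\Pi_X)^r\ \mbox{ is moderate}\,. \label{schmidt}
\ee
We use the method of approximate ground state projectors \cite{ALV,AKLV}. Versions for degenerate ground states are found in \cite{Hua,ALVV}. We give the proof in the form needed here.

Put $\Lambda=2Mg$ and write the energies as $E=E_1+\Lambda\sin^2(\theta/2)$ with $0\leq\theta\leq\pi$. By (\ref{gap}) the values of $\theta$ on $V$ and on its complement are separated by an interval of length at least $c/\sqrt\Lambda$. Let $\theta_*$ be its midpoint. We convolve the indicator function of $|\theta|\leq\theta_*$ with a periodic Gaussian of variance $c'/(s\Lambda)$, with $c'$ small, and cut off the Fourier series at the order $k=\lceil Cs\sqrt\Lambda\,\rceil$, with $C$ large. At the eigenvalues each operation causes an error below $\frac12e^{-s}$. The outcome is a polynomial in $\cos\theta$. Thus there is a real polynomial $F$ in $H$ of degree at most $k$ with
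\be
\|F-P\|\leq e^{-s} \label{F}
\ee
on the $N$-particle space.

Next we bound the operator Schmidt rank of $F$ by the interpolation argument of \cite{AKLV}. Let $\ell=\lceil\sqrt k\,\rceil$, so that $b\ell\leq CsM^{-\eta/8}\ll M/r$. Define arcs $X\supset X^1\supset\dots\supset X^\ell$ by removing $b$ sites from both ends at each stage. We order the fermion modes from the innermost arc outwards. Then the Fock space is a tensor product across each of these arcs, and every monomial in $\hat c,\hat c^\dagger$ is a product operator.

Write $H=H_0+\sum_{i=1}^\ell H_i$, where $H_i$ collects the terms which cross an end of $X^i$. Each $H_i$ acts on at most $4b$ sites and has rank at most $4^{4fb}$ across $X^i$. For $k'\leq k$ we expand
\be
\Big(H_0+\sum_iz_iH_i\Big)^{k'}=\sum_\alpha z^\alpha O_\alpha\,.
\ee
There are at most $(k+1)^\ell$ multi-indices $\alpha$, and each has an entry $\alpha_i\leq k/\ell\leq\ell$. For this $i$, we extract $O_\alpha$ by averaging the other $z_j$ over the $(k+1)$-th roots of unity. So $O_\alpha$ is a combination of at most $(k+1)^\ell$ operators, each of which is the coefficient of $z_i^{\alpha_i}$ in some $(A+B+z_iH_i)^{k'}$. Here $A$ and $B$ act on opposite sides of $X^i$ and commute.

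Such a coefficient is a combination of at most $(k+1)^{2\ell+2}$ words
$A^{u_0}B^{v_0}H_iA^{u_1}B^{v_1}H_i\cdots$ with $\alpha_i$ factors $H_i$. Each word has rank at most $4^{4fb\ell}$ across $X^i$. Moving the cut from $X^i$ to $X$ costs a factor of at most $4^{2fb\ell}$. Altogether the rank $D$ of $F$ across $X$ obeys
\be
\log D\leq Cb\ell\log M\leq CsM^{-\eta/8}\log M\,.
\ee
In particular $D^r$ is moderate.

It remains to pass from $F$ to $V$. Let $\psi_1,\dots,\psi_\delta$ be an orthonormal basis of $V$. Consider unit $N$-particle vectors which are products across $X$, with a definite particle number on each side. They span the $N$-particle space. Choose $\delta$ of them, $\chi_1,\dots,\chi_\delta$, such that $\Delta=|\det\langle\psi_i|\chi_j\rangle|$ is maximal. Then $\Delta>0$.

The vectors $\xi_j=F\chi_j$ have Schmidt rank at most $D$. Since $F$ commutes with $P$, (\ref{F}) implies
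\be
|\det\langle\psi_i|\xi_j\rangle|\geq\frac{\Delta}{2}\,,\qquad\|\xi_1\wedge\dots\wedge\xi_\delta\|\leq2\Delta+2e^{-s}\,. \label{wedge}
\ee
The second inequality is obtained by splitting $\chi_1\wedge\dots\wedge\chi_\delta$ into its component along $\psi_1\wedge\dots\wedge\psi_\delta$ and the rest.

Orthogonalizing the $\xi_j$ without normalizing them leaves both expressions in (\ref{wedge}) unchanged. It produces vectors $\xi_j'$ of Schmidt rank at most $\delta D$. Their Schmidt vectors may be chosen with definite particle numbers, and the Schmidt coefficients of $\xi'_j$ sum to at most $\sqrt{\delta D}\,\|\xi_j'\|$. Multilinearity of the determinant and the maximality of $\Delta$ now give
\be
\frac\Delta2\leq\Delta\,(\delta D)^{\delta/2}\prod_j\|\xi_j'\|\leq\Delta\,(\delta D)^{\delta/2}\,(2\Delta+2e^{-s})\,.
\ee
Hence $1/\Delta$ is moderate.

By Cramer's rule every unit vector $\psi\in V$ equals $P\chi$ for a combination $\chi$ of the $\chi_j$ with $\|\chi\|\leq C/\Delta$. Then $F\chi\approx\psi$. We let $\Pi_X$ project onto the span of those Schmidt vectors of $\xi_1,\dots,\xi_\delta$ which belong to $X$. Its rank is at most $\delta D$, and (\ref{schmidt}) follows.

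\medskip\noindent
{\it (iii) Sectors.} Let ${\cal S}$ be the set of all operators $PAP$ on $V$, where $A$ is Hermitian, conserves the particle number, has norm at most one and is supported in an arc of length at most $M/3$. This set is invariant under conjugation by $R$.

By (\ref{period}) a translation of $A$ by a multiple of $m_*$ does not change $PAP$. Two such operators can therefore be moved to a distance of at least $M/7$, and (\ref{cluster}) shows that $[x,y]\approx0$ for all $x,y\in{\cal S}$.

We claim that every subsequence of system sizes has a further subsequence along which there are an orthogonal decomposition $P=\sum_\alpha P_\alpha$ and a permutation $\pi$ with
\be
x\approx\sum_\alpha x(\alpha)P_\alpha\quad(x\in{\cal S})\,,\qquad RP_\alpha R^{-1}\approx P_{\pi(\alpha)}\,. \label{sectors}
\ee
Here $x(\alpha)=\tr(P_\alpha x)/\tr P_\alpha$.

Starting with the single block $P$ we refine the decomposition while keeping two properties. The first is $P_\alpha yP_{\alpha'}\approx0$ for $\alpha\neq\alpha'$ and all $y\in{\cal S}$. The second is that for $\alpha\neq\alpha'$ some $x\in{\cal S}$ has numerical ranges on the two blocks whose distance has a moderate inverse.

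Suppose that the first relation in (\ref{sectors}) fails. Then, along a subsequence, some $P_\alpha xP_\alpha$ has two neighbouring eigenvalues whose distance has a moderate inverse. We split $P_\alpha$ between them. The matrix elements of $y\in{\cal S}$ between the two new blocks are those of $[P_\alpha xP_\alpha,P_\alpha yP_\alpha]\approx0$, divided by differences of eigenvalues. So both properties persist. After at most $\delta-1$ splittings the first relation holds.

By the second property we can choose for each $\alpha'\neq\alpha$ an element $x_{\alpha'}\in{\cal S}$ such that
\be
P_\alpha\approx\prod_{\alpha'\neq\alpha}\frac{x_{\alpha'}-x_{\alpha'}(\alpha')}{x_{\alpha'}(\alpha)-x_{\alpha'}(\alpha')}
\ee
with moderate inverse denominators. Conjugating with $R$ we see that $RP_\alpha R^{-1}$ is $\approx$ a linear combination of the blocks. Being a projector, it is $\approx$ a sum of blocks. These sums are nonempty and disjoint, and there are as many of them as there are blocks. Hence each is a single block, which proves (\ref{sectors}).

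\medskip\noindent
{\it (iv) Partial rotations.} A block with $\pi(\alpha)\neq\alpha$ has $P_\alpha RP_\alpha\approx0$. Let us now fix a block with $\pi(\alpha)=\alpha$ and show that $R$ acts on it as $+1$.

We cut the ring into $2r$ consecutive arcs $X_0,Z_0,\dots,X_{r-1},Z_{r-1}$, whose lengths differ from $M/2r$ by less than one, such that $R$ carries $X_j$ to $X_{j+1}$ and $Z_j$ to $Z_{j+1}$. Then $R=R_XR_Z$ with commuting factors. The first rotates only the modes in the arcs $X_j$, and the second only those in the arcs $Z_j$. Partial symmetry operations of this kind are a known diagnostic of topological phases \cite{SSR}. We evaluate them by the familiar relation between a cyclic permutation and the $r$-th moment of a density matrix.

Take an orthonormal basis $\zeta_i=C_i|0\rangle$ of the range of $\Pi_{X_0}$, where $C_i$ is a polynomial in creation operators of degree $n_i$ in every term. Put $C_i^{(j)}=R^jC_iR^{-j}$ and
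\be
|i_0,\dots,i_{r-1}\rangle=C^{(0)}_{i_0}\cdots C^{(r-1)}_{i_{r-1}}|0\rangle\,.
\ee
The antiperiodic spin structure gives $C_i^{(r)}=(-1)^{n_i}C_i$. Moving the last factor to the front we find
\be
R_X|i_0,\dots,i_{r-1}\rangle=(-1)^{n_{i_{r-1}}(1+n_{i_0}+\dots+n_{i_{r-2}})}\,|i_{r-1},i_0,\dots,i_{r-2}\rangle\,. \label{sign}
\ee
If all the $n_{i_j}$ are equal, the sign is $+1$ because $r$ is even. Thus the antiperiodic boundary condition cancels the sign of the fermion exchange.

By (\ref{schmidt}) we may insert the $r$ translates of $\Pi_{X_0}$ between $R_X$ and $P$. Then $R_X$ is replaced by a moderate number of terms
\be
O=\pm|i_{r-1},i_0,\dots,i_{r-2}\rangle\langle i_0,\dots,i_{r-1}|\,,
\ee
each of which acts on the union of the $X_j$ and conserves the total particle number.

Consider first a term in which the $n_{i_j}$ are not all equal. It changes the charge of some $X_j$ by an integer $\kappa\neq0$. Let $Q$ be the charge of the arc which contains $X_j$ and ends in the middle of the two neighbouring arcs $Z$. Then $[Q,O]=\kappa O$, and $[H,Q]$ is supported at a distance of at least $M/5r$ from $O$. So (\ref{cluster}) gives $\kappa POP\approx[PQP,POP]$. The operator $PQP$ is a sum of at most $fM$ elements of ${\cal S}$. By (\ref{sectors}) it is $\approx$ a scalar on each block, and we obtain $P_\alpha OP_\alpha\approx0$.

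In the remaining terms all the $n_{i_j}$ are equal. With the number-conserving operators $e_{ii'}=|\zeta_i\rangle\langle\zeta_{i'}|$ on $X_0$ we then have
\be
O=\prod_{j\in\Z_r}R^j\,e_{i_{j-1}i_j}\,R^{-j}\,.
\ee
Repeated use of (\ref{cluster}) allows us to insert $P$ between the factors. The Hermitian and anti-Hermitian parts of each factor give elements of ${\cal S}$, up to a factor $i$. Since $RP_\alpha R^{-1}\approx P_\alpha$, it follows from (\ref{sectors}) that
\be
P_\alpha OP_\alpha\approx\prod_j\rho_{i_{j-1}i_j}\,P_\alpha\,,\qquad\rho_{ii'}=\frac{\tr(P_\alpha e_{ii'})}{\tr P_\alpha}\,.
\ee
We define $\rho_{ii'}$ by the same formula for all $i,i'$. It vanishes unless $n_i=n_{i'}$. The matrix $\rho$ is positive semidefinite, and $\tr\rho\approx1$ by (\ref{schmidt}). Summing all terms we arrive at
\be
P_\alpha R_XP_\alpha\approx\lambda_XP_\alpha\,,\qquad\lambda_X=\tr\rho^r\geq\frac{(\tr\rho)^r}{({\rm rank}\,\Pi_{X_0})^{r-1}}\,.
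\ee
So $\lambda_X$ is positive and has a moderate inverse. In the same way $P_\alpha R_ZP_\alpha\approx\lambda_ZP_\alpha$, where $\lambda_Z$ has the same two properties.

Finally we use $R_X=RR_Z^\dagger$ and $P_\alpha R\approx P_\alpha RP_\alpha$. They yield $\lambda_XP_\alpha\approx\lambda_ZP_\alpha RP_\alpha$. Hence $P_\alpha RP_\alpha$ is $\approx$ a positive multiple of $P_\alpha$. Since it is also $\approx$ unitary on this block, we have $P_\alpha RP_\alpha\approx P_\alpha$. This proves the trace formula
\be
\tr(PR)\approx\sum_{\alpha:\ \pi(\alpha)=\alpha}\tr P_\alpha\,. \label{trace}
\ee
Every subsequence has a further subsequence on which (\ref{trace}) holds. Therefore {\it the distance of $\tr(PR)$ from the set $\{0,1,\dots,\delta\}$ tends to zero.}

\section{Discussion of the Hall conductivity}

We now compare the two evaluations of the trace. Because $n/r$ is odd, (\ref{S}) gives $\tau^{M/r}=(-1)^{pq}S(0,n/r)$. On the $N$-electron space the phase in (\ref{R}) is $e^{i\pi pn/r}=(-1)^p$. Since $p$ is odd whenever $q$ is even, we have $(-1)^{p(q+1)}=(-1)^{q+1}$ in all cases. Together with (\ref{char}) this leads to
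\be
\tr(PR)=(-1)^q\,q\,(d_1-d_0)\,.
\ee
The right hand side is an integer, and by (\ref{trace}) it cannot be negative for large $n$. We have obtained our main result.

\medskip\noindent
{\it Let the Hamiltonian (\ref{H}) satisfy the gap assumption (G) at the filling $p/q$. Then for all sufficiently large $n$ of the sequence the multiplicities of the ground state momenta obey
\be
\frac\delta q=d_0+3d_1+12d_2+48d_3+\cdots\,,\qquad(-1)^q\,(d_1-d_0)\geq0\,. \label{main}
\ee
If $q$ is even, it follows that
\be
\delta\geq3q\qquad\mbox{and}\qquad\delta\neq5q\,. \label{rule}
\ee
Equivalently, the Hall conductivity $\frac{e^2}{h}\frac w\delta$ has an odd denominator whenever $\gcd(w,\delta)$ equals $1$, $2$ or $5$.}
\medskip

To see (\ref{rule}), note that $d=\delta/q<12$ implies $d=d_0+3d_1$. For even $q$ we have $0\leq d_0\leq d_1$. Then $d_1=0$ is impossible, $d_1=1$ gives $d=3$ or $4$, and $d_1\geq2$ gives $d\geq6$.

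For small degeneracies (\ref{main}) fixes the momenta completely. There are at least eight momenta of any order $m\geq3$ which occurs in $\Z_n^2$. So for $d<8$ only $K=0$ and the three points $(n/2,0)$, $(0,n/2)$, $(n/2,n/2)$ can be occupied. For even $q$ the possibilities are
\begin{center}
\begin{tabular}{l|cccc}
degeneracy $\delta$ & $3q$ & $4q$ & $6q$ & $7q$\\ \hline
number of states at $K=0$ & $0$ & $q$ & $0$ & $q$\\
number of states at each of the three other points & $q$ & $q$ & $2q$ & $2q$
\end{tabular}
\end{center}
For odd $q$ the inequality is reversed and $d=1$ is allowed. A filled Landau level provides a check of the signs. There $T(1,0)=T(0,1)=(-1)^{N-1}=-1$, hence $K=0$, $d_0=1$ and $d_1=0$.

One consequence requires no assumption on the spectrum at all. Every level is at least $q$-fold degenerate, so that $E_q=E_1$. {\it For even $q$ and every interaction of the form (\ref{H}), the infimum of $E_{q+1}-E_1$ over the tori with shortest period at least $W$ tends to zero along any sequence of even $n$ with $r=n^{o(1)}$.} Otherwise (G) would hold with $\delta=q$ along a subsequence. Thus the center-of-mass multiplet cannot by itself form a uniformly gapped ground state at an even denominator.

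Let us compare (\ref{rule}) with the paired model states at $\nu=1/q$. For even $N$ the parent Hamiltonians of the Moore--Read and the 331 state have $3q$ and $4q$ zero modes on the torus \cite{RR}. The first two columns of the table are therefore attained if these models are gapped, as is generally expected. We do not prove these gaps. For odd $N$ the Moore--Read phase is expected to have only $q$ ground states \cite{RG}, which shows why an even electron number has to be assumed.

The excluded value $5q$ is the number of zero modes of the Haldane--Rezayi model \cite{RR}, which Read and Green \cite{RG} identified with a transition point. According to (\ref{rule}), no interaction of the form (\ref{H}) can turn a multiplet of this size into a gapped ground state in the sense of (G).

The inequality for even $q$ has a counterpart in spin topological field theory, where one compares the numbers of torus states for the odd and for the three even spin structures \cite{BGH}. In our derivation no such theory is used, and the multiplicities are those of the microscopic translation operators.

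\section{Summary and Conclusions}

We have derived a restriction on the two integers in $\sigma_{xy}=\frac{e^2}{h}\frac w\delta$ from the Hamiltonian of interacting electrons. Modular invariance expresses the trace of a half turn, or of a rotation of order $2^j$, on the ground states by the difference of two momentum multiplicities. On a long torus the gap forces the same trace, taken with the antiperiodic spin structure, to be a number of states. The two evaluations differ by the sign $(-1)^{q+1}$.

In this way the connection between spin structures and odd denominators proposed in \cite{AK} takes a precise form. Even denominators are not forbidden, but they require a degeneracy of at least $3q$, the value of the Moore--Read state. The odd-denominator rule holds whenever the degeneracy is $q$, $2q$ or $5q$. It needs neither the occupation patterns of \cite{Sei} nor the field theory of \cite{CMRSS}.

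The proof uses translation invariance, a finite number of Landau levels and the rapid decay of the interaction. The unscreened Coulomb force is not covered. A disorder potential is covered only if it can be switched on without closing the gap at any twist, since $w$ and $\delta$ then remain constant. Moreover the gap is assumed on a family of tori which includes long ones. Whether a gap on a single square torus suffices remains open.

\end{document}
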